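\documentclass[11pt,reqno]{amsart}
\usepackage{amsfonts,amsmath,amssymb}
\newcommand{\rl}{\mathbb{R}}
\newcommand{\cx}{\mathbb{C}}
\newcommand{\B}{\mathbb{B}}
\newcommand{\e}{\varepsilon}
\renewcommand{\Im}{\operatorname{Im}}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{rem}[theorem]{Remark}
\newtheorem{ex}[theorem]{Example}

\begin{document}
\title[Polynomial convexity of open Whitney umbrellas]{An elementary proof of local polynomial convexity of open Whitney umbrellas}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof that every smooth open Whitney umbrella in $\cx^2$ is locally polynomially convex. It rests on a Taylor expansion and the approximation theorems of Runge and Wermer.
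\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The subject of this paper is polynomial convexity of a Lagrangian surface in $\cx^2$ near its singular points. By a theorem of Givental~\cite{G}, each compact surface has a Lagrangian realization in $\cx^2$ once two kinds of singularities are allowed: transverse double points and open Whitney umbrellas. At a regular point such a surface is totally real, and its local polynomial convexity is classical. We show that the case of an umbrella reduces to the regular one by extracting a square root.

We write $z=x+iy$, $w=u+iv$ for the coordinates of $\cx^2$, and $\omega=dx\wedge dy+du\wedge dv$ for its symplectic form. The {\it standard open Whitney umbrella} is the image $\Sigma$ of the map
\begin{equation}\label{e.pi}
\pi:\rl^2_{(t,s)}\to\rl^4_{(x,u,y,v)},\qquad \pi(t,s)=\Bigl(ts,\ \frac{2t^3}{3},\ t^2,\ s\Bigr).
\end{equation}
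Since $t$ and $s$ are continuous functions of $u$ and $v$, this map is a homeomorphism onto $\Sigma$. If $\phi$ is a local diffeomorphism at the origin, $\phi(\Sigma)$ stands for $\phi(\Sigma\cap U)$, where $U$ is a neighbourhood of the origin on which $\phi$ is a diffeomorphism. Smooth means $C^\infty$, and $\B(p,\e)$ is the open ball with centre $p$ and radius $\e$.

\begin{defn}
We say that $X\subset\cx^n$ is {\it locally polynomially convex} near $p\in X$ if there is $\e_0>0$ such that the sets $X\cap\overline{\B(p,\e)}$, $0<\e<\e_0$, are compact and polynomially convex.
\end{defn}

\begin{theorem}\label{t.main}
Let $\phi$ be a smooth map from a neighbourhood of the origin in $\cx^2$ to $\cx^2$ whose differential $D\phi(0)$ preserves $\omega$; for instance, let $\phi$ be any local symplectomorphism. Then $\phi(\Sigma)$ is locally polynomially convex near $\phi(0)$. Moreover, for small $\e>0$ every continuous function on $\phi(\Sigma)\cap\overline{\B(\phi(0),\e)}$ is a uniform limit of holomorphic polynomials.
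\end{theorem}

Shafikov and Sukhov proved this for generic real analytic $\phi$ in~\cite{SS1}, and the case of generic smooth $\phi$ is the main theorem of~\cite{SS2}. Mitrea and Shafikov~\cite{MS} extended it to all smooth symplectomorphisms. The three proofs have a common plan. The umbrella is placed in a singular strictly pseudoconvex hypersurface, and the phase portrait of its characteristic foliation is computed using Bruno's normal forms together with a determinacy theorem of Dumortier or of Brunella and Miari. The hull is then controlled by the method of Duval and J\"oricke, Rossi's local maximum principle, and the theory of hulls of rectifiable curves. Approximation is deduced afterwards from a theorem of Anderson, Izzo and Wermer.

What is new here is the proof, which uses none of these tools. In suitable coordinates the umbrella is parametrized by $(\zeta^2,W)$, where $(\zeta,W)$ parametrizes a totally real disc of class $C^1$. The symplectic condition gives a real number $k$ such that
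\begin{equation}\label{e.key}
\Im\Bigl(\zeta W-\frac k3\,\zeta^3\Bigr)=c_1s^2+c_2t^4+o(s^2+t^4),\qquad c_1,c_2>0 .
\end{equation}
By Runge's theorem this positivity makes $\zeta$ a uniform limit of polynomials in $\zeta^2$ and $W$. So the umbrella and the totally real disc carry the same uniform algebra, and on the disc this algebra contains all continuous functions.

The use of a square root has well-known precedents. Forstneri\v c and Stout~\cite{FS} treated hyperbolic complex points by lifting the surface to a two-sheeted branched covering and separating the sheets with Kallin's lemma~\cite{K}. The same device appears in the work of O'Farrell and de~Paepe~\cite{OP} and of Nguyen and de~Paepe~\cite{NP} on algebras generated by two squares. Lemma~\ref{l.root} below is a function-algebra form of it. Our contribution is the normal form and the identity~\eqref{e.key}, which make it applicable to every umbrella.

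For completeness we also treat the second kind of singularity.

\begin{theorem}[\cite{SS2}]\label{t.double}
If two smooth Lagrangian submanifolds $L_1,L_2\subset\cx^n$ meet transversally at $p$, then $L_1\cup L_2$ is locally polynomially convex near $p$.
\end{theorem}

Here we only shorten the known argument. Together, the two theorems give local polynomial convexity of Givental's surfaces at every point. The global results of~\cite{SS2} on analytic discs and currents are not considered in this paper.

\section{Background}

\subsection{Polynomial approximation}\label{s.approx}
For a compact set $X\subset\cx^n$, let $P(X)$ be the closure of the holomorphic polynomials in $C(X)$. The property $P(X)=C(X)$ is invariant under polynomial automorphisms of $\cx^n$, and it passes to compact subsets by Tietze's theorem. It also implies that $X$ is polynomially convex. Indeed, evaluation of polynomials at a point of the hull of $X$ then extends to a character of $C(X)$, and every such character is evaluation at a point of $X$.

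The proof of Theorem~\ref{t.main} uses two classical results. The first is Runge's theorem, in the following form. {\it Let $D$ be a compact space and $A\subset C(D)$ a closed subalgebra containing the constants. If $f\in A$ takes its values in a simply connected domain $\Omega\subset\cx$, and $g$ is holomorphic in $\Omega$, then $g\circ f\in A$.} The second concerns nonsingular discs.

\begin{theorem}[Wermer \cite{W}]\label{t.wermer}
Let $\Delta\subset\cx$ be a closed disc, and let $E$ be a complex-valued $C^1$ function near $\Delta$ such that $|E(\lambda)-E(\mu)|<|\lambda-\mu|$ for all distinct $\lambda,\mu\in\Delta$. Then the polynomials in $\lambda$ and $\bar\lambda+E(\lambda)$ are dense in $C(\Delta)$.
\end{theorem}

\subsection{Square roots in a function algebra}

\begin{lemma}\label{l.root}
Let $D$ be a compact space, $A\subset C(D)$ a closed subalgebra containing the constants, and $\zeta\in C(D)$ a function with $\zeta^2\in A$. Suppose there is $q\in A$ such that $\Im(\zeta q)>0$ wherever $\zeta\ne0$. Then $\zeta\in A$.
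\end{lemma}

\begin{proof}
Put $f=\zeta q$, so that $f^2=\zeta^2q^2\in A$. Let $\sqrt{\,\cdot\,}$ be the branch of the square root that maps $\Omega=\cx\setminus[0,\infty)$ onto the upper half-plane. With $\sqrt0=0$ it is continuous on $\Omega\cup\{0\}$. By assumption $f^2$ takes its values in $\Omega\cup\{0\}$, and $f=\sqrt{f^2}$. For $\e>0$ the values of $f^2-\e$ lie in $\Omega$, so $\sqrt{f^2-\e}\in A$ by Runge's theorem. This expression is jointly continuous on the compact space $D\times\{0\le\e\le1\}$, hence it tends to $f$ uniformly as $\e\to0$. Thus $f\in A$.

The values of $f+i\e$ lie in the upper half-plane. By Runge's theorem again,
$$
\zeta_\e:=\frac{\zeta^2q}{f+i\e}=\frac{\zeta f}{f+i\e}\in A,
\qquad\text{and}\qquad
|\zeta-\zeta_\e|\le\frac{\e\,|\zeta|}{\e+\Im f}.
$$
The last function is continuous on $D$ and decreases pointwise to zero as $\e\downarrow0$. By Dini's theorem $\zeta_\e\to\zeta$ uniformly, so $\zeta\in A$.
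\end{proof}

\section{Umbrella points: proof of Theorem~\ref{t.main}}

\subsection{Reduction to a totally real disc}
After a translation we may assume that $\phi(0)=0$. Everything we need to know about the umbrella is contained in the next statement.

\begin{prop}\label{p.main}
There are a polynomial automorphism $\Psi$ of $\cx^2$ and a smooth local diffeomorphism $\chi$ of $\rl^2$, both fixing the origin, such that the components of
$$
F=(Z,W):=\Psi\circ\phi\circ\pi\circ\chi
$$
have the following properties:
\begin{itemize}
\item[(i)] $Z=\zeta^2$ for a function $\zeta$ of class $C^1$ near the origin, and
$$
d\zeta(0)=dt+\alpha\,ds,\qquad dW(0)=ds,\qquad \Im\alpha>0;
$$
\item[(ii)] for some $k\in\rl$, the imaginary part of $\zeta\,(W-kZ/3)$ is positive in a punctured neighbourhood of the origin.
\end{itemize}
\end{prop}

\begin{proof}[Proof of Theorem~\ref{t.main}]
By (i), $\zeta$ is a $C^1$ diffeomorphism from a neighbourhood of $0\in\rl^2$ onto a neighbourhood of $0\in\cx$. The functions $\zeta-2i(\Im\alpha)W$ and $\bar\zeta$ have the same differential $dt+\bar\alpha\,ds$ at the origin. Therefore
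$$
\zeta-2i(\Im\alpha)W=\bar\zeta+E(\zeta),
$$
where $E$ is of class $C^1$ and $dE(0)=0$. Choose a closed disc $\Delta$ centred at $0$ so small that $\|dE\|\le1/2$ on $\Delta$ and the inequality in (ii) holds on $D\setminus\{0\}$, where $D=\zeta^{-1}(\Delta)$.

Let $A$ be the closure in $C(D)$ of the polynomials in $Z$ and $W$. Lemma~\ref{l.root} with $q=W-kZ/3$ gives $\zeta\in A$. Then also $\bar\zeta+E(\zeta)\in A$, and $A=C(D)$ by Theorem~\ref{t.wermer}. It follows that $P(F(D))=C(F(D))$, and hence $P(K)=C(K)$ for
$$
K=\Psi^{-1}(F(D))=\phi\circ\pi\circ\chi(D).
$$
The set $K$ is a compact neighbourhood of the origin in $\phi(\Sigma)$. So for all small $\e$ the set $X=\phi(\Sigma)\cap\overline{\B(0,\e)}$ is a compact subset of $K$. By Section~\ref{s.approx}, $P(X)=C(X)$ and $X$ is polynomially convex.
\end{proof}

It remains to prove Proposition~\ref{p.main}.

\subsection{A normal form}
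We give $t$ weight one and $s$ weight two (these weights also occur in the Newton diagram of~\cite{MS}), and set
$$
r=(t^4+s^2)^{1/4},\qquad\text{so that}\quad |t|\le r,\quad |s|\le r^2 .
$$
All estimates refer to $(t,s)\to0$. By Taylor's formula, a smooth function is $O(r^4)$ exactly when its expansion at the origin contains none of the monomials $1,t,s,t^2,ts,t^3$ of weight less than four.

\begin{lemma}\label{l.normal}
One can choose $\Psi$ and $\chi$ so that
\begin{equation}\label{e.normal}
Z=(t+\alpha s)^2+R,\qquad W=s+kt^2+\gamma ts+\delta t^3+O(r^4),
\end{equation}
where $k,\gamma\in\rl$, $\Im\alpha>0$, $\Im\delta>0$, and $R$ is a smooth function whose Taylor expansion has no terms of degree at most two and no term in $t^3$.
\end{lemma}

\begin{proof}
For $j\in\{x,u,y,v\}$ let $e_j=(z_j,w_j)\in\cx^2$ be the partial derivative of $\phi$ at the origin with respect to the variable $j$. Unitary maps preserve $\omega$, so after composing $\phi$ with one of them we may assume that $e_v=(0,m)$ with $m>0$. Since $D\phi(0)$ is symplectic,
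$$
\omega(e_x,e_v)=\omega(e_y,e_v)=0,\qquad \omega(e_u,e_v)=\omega(e_x,e_y)=1 .
$$
In view of $\omega\bigl((z,w),(z',w')\bigr)=\Im(\bar zz'+\bar ww')$, these relations say that
\begin{equation}\label{e.sympl}
w_x,w_y\in\rl,\qquad \Im w_u=-1/m,\qquad \Im(\bar z_xz_y)=1 .
\end{equation}

Let $\chi(t,s)=(-t-at^2,\ s+bt^2)$, with $a,b\in\rl$ to be chosen. By~\eqref{e.pi},
$$
\pi\circ\chi=\bigl(-ts-bt^3,\ -\tfrac23t^3,\ t^2+2at^3,\ s+bt^2\bigr)+O(r^4).
$$
This is $O(r^2)$, so the nonlinear part of $\phi$ contributes only $O(r^4)$, and
$$
\phi\circ\pi\circ\chi=s\,e_v+t^2(e_y+be_v)-ts\,e_x+t^3\bigl(2ae_y-be_x-\tfrac23e_u\bigr)+O(r^4).
$$
By~\eqref{e.sympl} the numbers $z_x,z_y$ form a real basis of $\cx$, so we can choose $a,b$ with $2az_y-bz_x=\frac23z_u$. This removes $t^3$ from the first component. Now divide the first coordinate by $z_y$ and the second by $m$. The components become
$$
Z_0=t^2+2\alpha ts+O(r^4),\qquad W=s+kt^2+\gamma ts+\delta t^3+O(r^4),
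$$
where
$$
\alpha=-\frac{z_x}{2z_y},\qquad k=b+\frac{w_y}{m},\qquad \gamma=-\frac{w_x}{m},\qquad
\delta=\frac{2aw_y-bw_x-\frac23w_u}{m}.
$$
By~\eqref{e.sympl}, $k$ and $\gamma$ are real, $\Im\alpha=1/(2|z_y|^2)>0$ and $\Im\delta=2/(3m^2)>0$.

Finally, $W^2=O(r^4)$, and the coefficient of $s^2$ in $W^2$ equals one. Apply the automorphism $(z,w)\mapsto(z+cw^2,w)$, with $c\in\cx$ chosen so that the coefficient of $s^2$ in $Z=Z_0+cW^2$ is $\alpha^2$. Then $R=Z-(t+\alpha s)^2$ is $O(r^4)$ and has no term in $s^2$, as required.
\end{proof}

\subsection{Proof of Proposition~\ref{p.main}}
Take $\Psi$ and $\chi$ from Lemma~\ref{l.normal}, and put $\ell=t+\alpha s$. Since $\alpha$ is not real, $|\ell|$ is comparable to $|t|+|s|$. The description of $R$ and Taylor's formula give
$$
R=O\bigl(|s||\ell|^2+|\ell|^4\bigr),\qquad dR=O(|\ell|^2).
$$
Hence, away from the origin, $Z=\ell^2(1+h)$, where
$$
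h=\frac{R}{\ell^2}=O(|s|+|\ell|^2)=O(r^2),\qquad dh=\frac{dR}{\ell^2}-\frac{2R\,d\ell}{\ell^3}=O(1).
$$
Define $\zeta=\ell\,(1+h)^{1/2}$, using the principal branch, and $\zeta(0)=0$. Then $\zeta^2=Z$ and $\zeta=\ell+O(|\ell|r^2)$. In particular $\zeta$ is differentiable at the origin, with $d\zeta(0)=d\ell$. Away from the origin,
$$
d\zeta=(1+h)^{1/2}d\ell+\tfrac12\,\ell\,(1+h)^{-1/2}dh ,
$$
which tends to $d\ell$ as $(t,s)\to0$. So $\zeta$ is of class $C^1$. Since $dW(0)=ds$ by~\eqref{e.normal}, this proves~(i).

For (ii), we have $\zeta=t+\alpha s+O(r^3)$. Together with~\eqref{e.normal} this gives
\begin{align*}
\zeta W&=t\,(s+kt^2+\gamma ts+\delta t^3)+\alpha s\,(s+kt^2)+O(r^5),\\
\zeta^3&=t^3+3\alpha t^2s+O(r^5).
\end{align*}
In $\zeta W-\frac k3\zeta^3$ the terms $k\alpha t^2s$ cancel, and we are left with
$$
\zeta\,(W-kZ/3)=\bigl(ts+\tfrac23kt^3+\gamma t^2s\bigr)+\alpha s^2+\delta t^4+O(r^5).
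$$
The expression in parentheses on the right is real. Therefore
$$
\Im\bigl[\zeta\,(W-kZ/3)\bigr]=(\Im\alpha)\,s^2+(\Im\delta)\,t^4+O(r^5).
$$
Both coefficients are positive and $s^2+t^4=r^4$, so this is positive for small $r>0$. Proposition~\ref{p.main}, and with it Theorem~\ref{t.main}, is proved. \qed

\begin{ex}
For the standard umbrella take $\chi(t,s)=(-t,s)$ and $\Psi(z,w)=(-iz+w^2/4,\,-iw)$. Then
$$
Z=\bigl(t+\tfrac i2s\bigr)^2-\tfrac i3t^3s+\tfrac19t^6,\qquad W=s+\tfrac{2i}3t^3,
$$
so $k=0$ and $\Im(\zeta W)=\frac12s^2+\frac23t^4+O(r^5)$.
\end{ex}

\begin{rem}
Geometrically, the preimage of the normalized umbrella under $(z,w)\mapsto(z^2,w)$ is the union of the two totally real discs parametrized by $(\pm\zeta,W)$. The odd polynomial $zw-kz^3/3$ sends them to opposite half-planes. Their tangent planes at the origin share a real line, and lie in the position in which, as Gorai~\cite{Go} showed, tangent planes alone do not decide local polynomial convexity. In~\eqref{e.key} the sign along that line is supplied by the term $c_2t^4$.
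\end{rem}

\section{Double points: proof of Theorem~\ref{t.double}}

We use two standard facts, see~\cite{St}. First, a smooth totally real submanifold of $\cx^n$ is locally polynomially convex near each of its points. The second is a case of Kallin's lemma: {\it if $X_1,X_2\subset\cx^n$ are compact polynomially convex sets containing $0$, and $Q$ is a polynomial with $Q(0)=0$, $\Im Q<0$ on $X_1\setminus\{0\}$ and $\Im Q>0$ on $X_2\setminus\{0\}$, then $X_1\cup X_2$ is polynomially convex.}

The description of the tangent spaces below is Weinstock's~\cite{Wei}, and the polynomial $Q$ was used for $n=2$ by Gorai~\cite{Go}. The proof in~\cite{SS2} covers more general totally real pairs and runs through the Jordan blocks of a matrix. For Lagrangian pairs this is unnecessary, because the matrix is symmetric.

\begin{proof}[Proof of Theorem~\ref{t.double}]
After a translation and a unitary map, $p=0$ and $T_0L_1=\rl^n$. By transversality, $T_0L_2=\{(S+iI)y:\ y\in\rl^n\}$ for a real matrix $S$, which is symmetric because $T_0L_2$ is Lagrangian. Let $Q(z)=z^T(S-iI)z$. On $\rl^n$ we have $\Im Q(z)=-|z|^2$, while for $z=(S+iI)y$,
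$$
\Im Q(z)=\Im\bigl[y^T(S^2+I)(S+iI)y\bigr]=|Sy|^2+|y|^2=|z|^2 .
$$
Thus $\Im Q=(-1)^j|z|^2+O(|z|^3)$ on $L_j$. Lagrangian submanifolds are totally real, so Kallin's lemma applies to $X_j=L_j\cap\overline{\B(0,\e)}$ for all small $\e$.
\end{proof}

\end{document}
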